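\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\conf}{\mathrm{Conf}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Bnd}{\mathrm{Bnd}}
\newcommand{\harm}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cyl}[1]{\langle #1\rangle}

\begin{document}

\title{Thermodynamic Formalism for Transient Potential Functions
without Local Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Shwartz's Martin boundary theory for the Ruelle operator from locally compact Markov shifts to all transitive countable Markov shifts. The integral representation of eigenmeasures, and the convergence of typical orbits to the minimal boundary, are proved for every transient Borel potential. Eigenmeasures need not exist in this generality, and we give a necessary and sufficient condition for their existence when the potential is continuous and bounded on cylinders of length two. For a symmetric transition matrix, all transient potentials with summable variations have eigenmeasures if and only if the graph has an undominated ray. Under Walters' condition we also extend the duality between eigenfunctions and eigenmeasures, and determine exactly which shifts carry positive continuous eigenfunctions.
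\end{abstract}

\section{Introduction}

Let $(X^+,T)$ be a topological Markov shift (TMS) with countably many states. The thermodynamic formalism of a potential $\phi$ on $X^+$ rests on the positive eigenmeasures and eigenfunctions of the Ruelle operator
$$(L_\phi f)(x)=\sum_{Ty=x}e^{\phi(y)}f(y).$$

For recurrent potentials these were constructed by Sarig \cite{sarig99,sarig01}, whose theory does not need $X^+$ to be locally compact. For transient potentials, Cyr \cite{cyr} constructed an eigenmeasure on locally compact shifts and showed that there may be none on other shifts. Thomsen \cite{thomsen1} extended the construction to continuous potentials on locally compact spaces, and Stadlbauer \cite{stadlbauer} treated group extensions of shifts with big images and preimages.

Shwartz \cite{shwartz} then described \emph{all} the eigenmeasures, for a transient potential with summable variations on a locally compact shift. He represented them as integrals over a Martin boundary, and proved that the extremal ones are distinguished by the boundary point to which their typical orbits converge. When the two-sided shift is locally compact as well, he proved that positive eigenfunctions exist and identified them with eigenmeasures of the reversed shift. The boundary was later computed for hyperbolic examples \cite{shwartz2,bispo}. A different way to handle shifts that are not locally compact is to add points to the space \cite{befr}; here we stay on $X^+$.

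Our aim is to remove local compactness from the theorems of \cite{shwartz}, and to remove or weaken the regularity of $\phi$. For an arbitrary transitive TMS and a $\lambda$-transient potential we prove the following.

\begin{enumerate}
\item \underline{Representation and direction of escape} (Theorem \ref{thm:rep}). Let $\phi$ be any Borel function. Every $\lambda$-eigenmeasure $\mu$ is, in a unique way, an integral of Martin kernels over the minimal boundary. Almost every orbit converges to a minimal boundary point, and the representing measure is the distribution of the limit.

\item \underline{Existence of eigenmeasures} (Theorem \ref{thm:exist}). Let $\phi$ be continuous and bounded on cylinders of length two. A non-zero $\lambda$-eigenmeasure exists if and only if the Martin kernels satisfy a one-step tightness condition along some sequence tending to infinity.

\item \underline{The role of the graph} (Theorem \ref{thm:graph}). If the graph has an undominated ray, then every $\lambda$-transient potential with summable variations has a $\lambda$-eigenmeasure. If it has a rayless spanning tree, then some $\lambda$-transient Markovian potential has none. For symmetric transition matrices exactly one of these cases occurs.

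\item \underline{Duality} (Theorem \ref{thm:dual}, Corollary \ref{cor:harm}). Under Walters' condition, the positive eigenfunctions with uniformly continuous logarithm correspond bijectively to the eigenmeasures of the reversed shift. This gives their integral representation, a criterion for their existence, and a Fatou theorem that needs no domination hypothesis.

\item \underline{Continuous eigenfunctions} (Theorem \ref{thm:cont}). Under Walters' condition a positive continuous $\lambda$-eigenfunction exists, except when $X^+$ is locally compact and the reversed graph has no ray. In that case there is none.
\end{enumerate}

For \emph{Markovian} potentials, items 1, 2 and 4 are statements about non-negative matrices and are known. See Hunt \cite{hunt} and, in the language of conformal measures, Thomsen \cite{thomsen2}; the existence criterion is due to Harris \cite{harris}, Veech \cite{veech} and Pruitt \cite{pruitt}. We do not know of an earlier version of item 3, even for matrices. Its symmetric case uses a theorem of Polat \cite{polat} and \v{S}ir\'a\v{n} \cite{siran}. For non-symmetric matrices we do not obtain a characterization in terms of the graph alone.

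The proofs in \cite{shwartz} use uniform bounds on the Martin kernel, weak$^*$ compactness and Choquet theory. We replace these by a ratio limit theorem for the Green's function along orbits (Theorem \ref{thm:ratio}). It is proved by a last-exit decomposition, an idea from Hunt's theory of Markov chains \cite{hunt}, followed by the classical passage from a maximal inequality to an ergodic theorem. Measures with a prescribed Jacobian are known to have abstract ergodic decompositions \cite{gs}; the ratio theorem identifies the components as Martin kernels. A different ergodic theorem for sums over preimages, for probability preserving maps, is proved in \cite{tz}.

\subsection{Topological Markov shifts, Ruelle operator and transience}

Let $S$ be a countably infinite set and $\mathbb A\in\{0,1\}^{S\times S}$. The \emph{graph} of $\mathbb A$ has vertex set $S$ and an edge $a\to b$ whenever $\mathbb A_{a,b}=1$. The space $X^+$ consists of the infinite paths $x=(x_0,x_1,\dots)$, with the metric $2^{-\min\{i:x_i\ne y_i\}}$ and the left shift $T$. It is \emph{transitive} if any state can be reached from any other. A transitive $X^+$ is locally compact exactly when every state has finitely many successors.

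A \emph{word} is a finite path. We write $\mathcal W$ for the set of non-empty words, $|w|$ for the number of letters of $w$, and $[w]$ for the cylinder of points that begin with $w$. Sums over words or letters range only over admissible concatenations. For finite $F\subset S$ put
$$[wF^c]=\{x\in[w]:x_{|w|}\notin F\}.$$
We fix an origin $o\in S$ and a point $x^a\in[a]$ for each $a\in S$. The notation $s=e^{\pm c}t$ means $e^{-c}t\le s\le e^ct$.

Let $\phi:X^+\to\mathbb R$ be Borel, $\phi_n=\sum_{i<n}\phi\circ T^i$ and $L=L_\phi$. For $\lambda>0$ and Borel $f\ge0$, the \emph{Green's function} is
$$G(f,x|\lambda)=\sum_{n\ge0}\lambda^{-n}(L^nf)(x)\in[0,\infty].$$

\begin{defn}
The potential $\phi$ is \emph{$\lambda$-transient} if $G(1_{[a]},x|\lambda)<\infty$ for all $a\in S$ and $x\in X^+$. A Borel measure $\mu$ is \emph{$\lambda$-conformal}, or a \emph{$\lambda$-eigenmeasure}, if it is finite on cylinders and $\mu(Lf)=\lambda\mu(f)$ for all Borel $f\ge0$. These measures form a cone $\conf(\lambda)$. A non-zero element is \emph{extremal} if it is the sum of two elements only when both are multiples of it.
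\end{defn}

In the setting of \cite{shwartz} these notions agree with the ones used there. A measure that is finite on cylinders is determined by its values on them. Hence it suffices to check conformality for $f=1_{[w]}$, and by summation only for $|w|\ge2$.

\subsection{Standing assumptions}

Throughout, we assume only the following.
\begin{enumerate}[label=(A\arabic*)]
\item $X^+$ is transitive and $|S|=\infty$.
\item $\phi$ is Borel and $\lambda$-transient.
\end{enumerate}
Let $\Var_mf=\sup\{|f(x)-f(y)|:x_i=y_i\text{ for }0\le i<m\}$ and
$$V_k=\sup_{n\ge1}\Var_{n+k}\,\phi_n\qquad(k\ge1).$$
The following conditions are used only where stated.
\begin{enumerate}[label=(R\arabic*)]
\item $\phi$ is continuous, and bounded on each cylinder of length two.
\item $\phi$ is continuous and $V_1<\infty$ (Bowen's condition).
\item $V_1<\infty$ and $V_k\to0$ (Walters' condition).
\end{enumerate}
Since $\Var_{k+1}\phi\le V_k\le\sum_{j>k}\Var_j\phi$, we have
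$$\textstyle\sum_{j\ge2}\Var_j\phi<\infty\ \Rightarrow\ \text{(R3)}\ \Rightarrow\ \text{(R2)}\ \Rightarrow\ \text{(R1)}.$$

Replacing $\phi$ by $\phi-\log\lambda$, we assume from now on that $\lambda=1$ and drop $\lambda$ from the notation. Comparing the series term by term gives
\begin{equation}\label{eq:dist}
G(1_{[a]},x)=e^{\pm V_k}G(1_{[a]},x')\quad\text{if }x_i=x_i'\text{ for }0\le i<k.
\end{equation}
For $\mu\in\conf$ and Borel $f,g\ge0$ we have $\mu(f\cdot g\circ T^n)=\mu(g\,L^nf)$. Summing over $n$, we get for every Borel set $B$
\begin{equation}\label{eq:green}
\int f\sum_{n\ge0}1_B\circ T^n\,d\mu=\int_BG(f,z)\,d\mu(z).
\end{equation}

\section{The Martin boundary and a ratio limit theorem}

By (A1) and (A2), $0<G(1_{[o]},z)<\infty$ for all $z$. The \emph{Martin kernel} is
$$K(f,z)=\frac{G(f,z)}{G(1_{[o]},z)}.$$
For fixed $z$, this is a measure in the variable $f$. It is finite on cylinders and satisfies
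\begin{equation}\label{eq:defect}
K(f,z)=K(Lf,z)+\frac{f(z)}{G(1_{[o]},z)}.
\end{equation}
Thus $K(\cdot,z)$ determines $z$ and is never conformal. In particular the Borel map
$$z\longmapsto\big(K(1_{[w]},z)\big)_{w\in\mathcal W}$$
from $X^+$ to the compact metrizable space $\Omega=[0,\infty]^{\mathcal W}$ is injective. We identify $X^+$ with its image.

\begin{defn}
The \emph{Martin compactification} $\widehat{X^+}$ is the closure of $X^+$ in $\Omega$, and the \emph{Martin boundary} is $\M=\widehat{X^+}\setminus X^+$.
\end{defn}

In the setting of \cite{shwartz}, the functions $K(1_{[w]},\cdot)$ extend continuously to the compactification built there and separate its points. So the two compactifications coincide. In general, $\widehat{X^+}$ need not induce the original topology on $X^+$.

Fix finite sets $F_N\uparrow S$ and let
$$B_N=\{z:\ z_0\in F_N,\ G(1_{[o]},z)\le N\}\uparrow X^+.$$
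We write $z^k\to\infty$ if each $B_N$ contains $z^k$ for only finitely many $k$. Under (R2) this just says that the first letter of $z^k$ leaves every finite set, by \eqref{eq:dist}. A set $A$ is \emph{invariant} if $T^{-1}A=A$.

\begin{thm}\label{thm:ratio}
Let $\mu\in\conf$, and let $f\ge0$ be Borel with $\mu(f)<\infty$. Then $f^*(x)=\lim_nK(f,T^nx)$ exists and is finite for $\mu$-a.e.\ $x$, and
$$\int_Af\,d\mu=\int_{A\cap[o]}f^*\,d\mu\qquad\text{for every invariant Borel set }A.$$
\end{thm}

The proof uses two lemmas.

\begin{lem}\label{lem:basic}
Let $\mu\in\conf$.
\begin{enumerate}[label=(\arabic*)]
\item If $\mu\neq0$, then $\mu[w]>0$ for every $w\in\mathcal W$.
\item If $A$ is an invariant Borel set, then $\mu|_A\in\conf$. Consequently, $\mu(A\cap[o])=0$ implies $\mu(A)=0$.
\item $T^nx\to\infty$ for $\mu$-a.e.\ $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $b$ with $\mu[b]>0$, and a word $ub$ such that $u$ begins with $w$. Then
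$\mu[w]\ge\mu[ub]=\int_{[b]}e^{\phi_{|u|}(ux)}d\mu(x)>0$.

(2) We have $\mu(1_ALf)=\mu(f\cdot1_A\circ T)=\mu(1_Af)$. The second claim is (1) applied to $\mu|_A$.

(3) By \eqref{eq:green}, $\int_{[o]}\sum_n1_{B_N}\circ T^n\,d\mu\le N\mu(B_N)<\infty$. So the invariant set of points that visit $B_N$ infinitely often meets $[o]$ in a null set. It is therefore null, by (2).
\end{proof}

\begin{lem}\label{lem:exit}
Let $\mu\in\conf$, and let $B$ be a Borel set that meets the forward orbit of $\mu$-a.e.\ point. Let $f\ge0$ be Borel and $t\ge0$. If $K(f,\cdot)\ge t$ on $B$, then $\mu(f)\ge t\mu[o]$. If $K(f,\cdot)\le t$ on $B$, then $\mu(f)\le t\mu[o]$.
\end{lem}

\begin{proof}
Let $E_N=\bigcup_{n\ge0}T^{-n}(B\cap B_N)$. These sets increase to a set of full measure. Let
$$D_N=\{z\in B\cap B_N:\ T^kz\notin B\cap B_N\text{ for all }k\ge1\}.$$
The sets $T^{-n}D_N$, $n\ge0$, are pairwise disjoint subsets of $E_N$. By Lemma \ref{lem:basic}(3), almost every point of $E_N$ makes a last visit to $B\cap B_N$, so they cover $E_N$ up to a null set. By \eqref{eq:green}, for every Borel $g\ge0$,
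$$\mu(g)=\lim_{N\to\infty}\int_{E_N}g\,d\mu=\lim_{N\to\infty}\int_{D_N}G(g,z)\,d\mu(z).$$
Apply this to $g=f$ and to $g=1_{[o]}$, and use $D_N\subseteq B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
Let $\overline f(x)$ and $\underline f(x)$ be the upper and lower limits of $K(f,T^nx)$. Both are $T$-invariant Borel functions. Let $A$ be an invariant Borel set and $t\ge0$. Apply Lemma \ref{lem:exit} to $\mu|_A$, with $B=\{K(f,\cdot)>t\}$ and with $B=\{K(f,\cdot)<t\}$ respectively. This gives
\begin{align}
A\subseteq\{\overline f>t\}\ &\Longrightarrow\ \int_Af\,d\mu\ge t\,\mu(A\cap[o]),\label{eq:up}\\
A\subseteq\{\underline f<t\}\ &\Longrightarrow\ \int_Af\,d\mu\le t\,\mu(A\cap[o]).\label{eq:down}
\end{align}
For $A=\{\underline f<s<t<\overline f\}$ with $s<t$ rational, these force $\mu(A\cap[o])=0$. The same holds for $A=\{\overline f=\infty\}$, by letting $t\to\infty$ in \eqref{eq:up}. By Lemma \ref{lem:basic}(2) all these sets are null. So $f^*$ exists and is finite almost everywhere.

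Now let $A$ be any invariant Borel set, let $\epsilon>0$, and put
$$A_k=A\cap\{k\epsilon\le \underline f=\overline f<(k+1)\epsilon\}\qquad(k\ge0).$$
By \eqref{eq:up} and \eqref{eq:down}, $\int_{A_k}f\,d\mu$ lies between $k\epsilon\,\mu(A_k\cap[o])$ and $(k+1)\epsilon\,\mu(A_k\cap[o])$. So does $\int_{A_k\cap[o]}f^*d\mu$. Summing over $k$, the two integrals in the theorem differ by at most $\epsilon\mu[o]$.
\end{proof}

\section{Integral representation and convergence to the boundary}

Let $\Omega_1$ be the Borel set of those $\omega\in\Omega$ for which
$$\omega(w)=\sum_c\omega(wc)<\infty\qquad\text{for all }w\in\mathcal W.$$
By Kolmogorov's extension theorem, each $\omega\in\Omega_1$ defines a Borel measure $\mu_\omega$ on $X^+$ with $\mu_\omega[w]=\omega(w)$. By the monotone class theorem, $\omega\mapsto\mu_\omega(f)$ is Borel for every Borel $f\ge0$.

\begin{defn}
The \emph{minimal boundary} $\M_m$ is the set of $\omega\in\widehat{X^+}\cap\Omega_1$ for which $\mu_\omega$ is an extremal element of $\conf$. We write $\Bnd(x)$ for the limit of $T^nx$ in $\widehat{X^+}$, whenever it exists.
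\end{defn}

No $K(\cdot,z)$ with $z\in X^+$ is conformal, so $\M_m\subseteq\M$. The map $\Bnd$ is Borel, and $\Bnd^{-1}E$ is invariant for every $E\subseteq\Omega$.

\begin{thm}\label{thm:rep}
Assume only (A1) and (A2). Then $\M_m$ is a Borel set, and the following hold.
\begin{enumerate}[label=(\arabic*)]
\item The map $\omega\mapsto\mu_\omega$ is a bijection from $\M_m$ onto the set of extremal $\mu\in\conf$ with $\mu[o]=1$. For $\omega\in\M_m$ we have $T^nx\to\omega$ for $\mu_\omega$-a.e.\ $x$.
\item For every $\mu\in\conf$ there is a unique finite Borel measure $\nu$ on $\M_m$ with
$$\mu=\int_{\M_m}\mu_\omega\,d\nu(\omega).$$
\item For $\mu$-a.e.\ $x$, the limit $\Bnd(x)$ exists and lies in $\M_m$. Moreover, $\nu(E)=\mu([o]\cap\Bnd^{-1}E)$ for every Borel $E\subseteq\M_m$.
\end{enumerate}
\end{thm}

\begin{proof}
For $\mu\in\conf$, define a finite measure on $\widehat{X^+}$ by $\nu_\mu(E)=\mu([o]\cap\Bnd^{-1}E)$. Apply Theorem \ref{thm:ratio} to the countably many functions $1_{[w]}$. It shows that $\Bnd$ is defined $\mu$-a.e., and that
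\begin{equation}\label{eq:key}
\mu([w]\cap\Bnd^{-1}E)=\int_E\omega(w)\,d\nu_\mu(\omega)\qquad(w\in\mathcal W,\ E\text{ Borel}).
\end{equation}

\underline{Extremal measures.} Let $\mu\in\conf$ with $\mu[o]=1$. Suppose that $\mu$ is extremal. For invariant $A$, the measures $\mu|_A$ and $\mu|_{A^c}$ are conformal, hence multiples of $\mu$, so one of them vanishes. Therefore $\Bnd$ is a.e.\ equal to a constant $\omega$, and \eqref{eq:key} gives $\mu=\mu_\omega$.

Conversely, suppose that $\Bnd=\omega$ holds $\mu$-a.e., and let $\mu=\mu_1+\mu_2$ with $\mu_i\in\conf$. Then $\Bnd=\omega$ also holds $\mu_i$-a.e. By \eqref{eq:key}, $\mu_i[w]=\mu_i[o]\,\omega(w)$ for all $w$, so $\mu$ is extremal. Since $\omega(o)=1$ on $\widehat{X^+}$, this proves (1).

Let $(U_j)$ be a countable base of $\Omega$. We have just shown that a point $\omega\in\widehat{X^+}\cap\Omega_1$ lies in $\M_m$ if and only if
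\begin{enumerate}[label=(\roman*)]
\item $\mu_\omega(L1_{[w]})=\omega(w)$ for all $w\in\mathcal W$, and
\item $\mu_\omega(X^+\setminus\Bnd^{-1}U_j)=0$ for all $j$ with $\omega\in U_j$.
\end{enumerate}
Hence $\M_m$ is Borel.

\underline{Existence of the representation.} Let $\mu\in\conf$ and $\nu=\nu_\mu$. By \eqref{eq:key}, the functions $\omega(w)$ and $\sum_c\omega(wc)$ have the same finite $\nu$-integral over every $E$. So $\nu$ is carried by $\Omega_1$, and \eqref{eq:key} extends from cylinders to
\begin{equation}\label{eq:key2}
\int_{\Bnd^{-1}E}f\,d\mu=\int_E\mu_\omega(f)\,d\nu(\omega)\qquad(f\ge0\text{ Borel}).
\end{equation}
The restriction of $\mu$ to $\Bnd^{-1}E$ is conformal. Thus the left side of \eqref{eq:key2} takes the same finite value at $f=L1_{[w]}$ and at $f=1_{[w]}$, for every $E$. This gives (i) for $\nu$-a.e.\ $\omega$. Taking $E=U_j$ and $f$ the indicator of $X^+\setminus\Bnd^{-1}U_j$ gives (ii) for $\nu$-a.e.\ $\omega$.

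So $\nu$ is carried by $\M_m$. Now \eqref{eq:key2} with $E=\M_m$ and with $E=\Omega\setminus\M_m$ gives the representation in (2), and also (3).

\underline{Uniqueness.} Suppose that $\mu=\int_{\M_m}\mu_\omega\,d\nu'(\omega)$. By (1), $\mu_\omega([o]\cap\Bnd^{-1}E)=1_E(\omega)$ for $\omega\in\M_m$. Integrating gives $\nu_\mu(E)=\nu'(E)$.
\end{proof}

\section{The existence of eigenmeasures}

Without local compactness, a limit of Martin kernels can lose mass inside a cylinder, and $\M_m$ can be empty. The next theorem says that it is enough to control this loss at the first step of a path. It extends the criterion of Harris, Veech and Pruitt, and needs no bound on distortion.

\begin{thm}\label{thm:exist}
Assume (R1). Then $\conf\neq\{0\}$ if and only if there is a sequence $z^k\to\infty$ such that
\begin{equation}\label{eq:HV}
\inf_{F\text{ finite}}\ \limsup_{k\to\infty}K(1_{[aF^c]},z^k)=0\qquad\text{for every }a\in S.
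\end{equation}
\end{thm}

If $X^+$ is locally compact, then $[aF^c]$ is empty for large $F$, and \eqref{eq:HV} holds for every sequence.

\begin{lem}\label{lem:bound}
Under (R1), $C_a:=\sup_zK(1_{[a]},z)$ is finite for every $a\in S$.
\end{lem}

\begin{proof}
Take a word $ua$ that begins with $o$, with $n=|u|\ge1$. By (R1), $\phi_n$ is bounded on $[ua]$. So $L^n1_{[o]}\ge c1_{[a]}$ for some $c>0$. By \eqref{eq:defect}, $cK(1_{[a]},z)\le K(L^n1_{[o]},z)\le K(1_{[o]},z)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
\underline{Necessity.} If $\conf\ne\{0\}$, then Theorem \ref{thm:rep} provides a point $\omega\in\M_m$. By that theorem and Lemma \ref{lem:basic}(3), there is $x$ such that $z^k=T^kx$ satisfies both $z^k\to\omega$ and $z^k\to\infty$. Then
$$K(1_{[aF^c]},z^k)\longrightarrow\omega(a)-\sum_{c\in F}\omega(ac)=\mu_\omega[aF^c],$$
and the right side tends to $0$ as $F\uparrow S$.

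\underline{Sufficiency.} Passing to a subsequence, we may assume that $z^k\to\omega$ in $\widehat{X^+}$. By Lemma \ref{lem:bound}, all coordinates of $\omega$ are finite. Since $z^k\to\infty$, \eqref{eq:defect} shows that
\begin{equation}\label{eq:asymp}
K(f,z^k)-K(Lf,z^k)\longrightarrow0
\end{equation}
whenever $f\ge0$ is bounded and supported in a cylinder.

Let $w=ua$ with $n=|u|\ge0$, and let $f=1_{[wF^c]}$. By (R1), each of $f,Lf,\dots,L^nf$ is bounded and supported in a cylinder. Also $L^nf\le C\,1_{[aF^c]}$, where $C$ depends on $w$ but not on $F$. Using \eqref{eq:asymp} $n$ times,
$$0\le\omega(w)-\sum_{c\in F}\omega(wc)=\lim_kK(f,z^k)\le C\limsup_kK(1_{[aF^c]},z^k).$$
By \eqref{eq:HV}, $\omega\in\Omega_1$.

The measures $K(\cdot,z^k)$ converge to $\mu_\omega$ on every cylinder. Every open set $U$ is a countable disjoint union of cylinders, so $\liminf_kK(1_U,z^k)\ge\mu_\omega(U)$. By the portmanteau theorem, the convergence is weak on each $[a]$.

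For $|w|\ge2$, the function $L1_{[w]}$ is bounded, continuous and supported in a cylinder. Hence \eqref{eq:asymp} yields $\mu_\omega[w]=\mu_\omega(L1_{[w]})$. Thus $\mu_\omega\in\conf$, and $\mu_\omega[o]=1$.
\end{proof}

\begin{exmp}
Here is a group extension of a full shift; compare \cite{stadlbauer}. Let $I$ be a countably infinite alphabet and $\Gamma$ an infinite group. Let $\theta:I\to\Gamma$ have finite range that generates $\Gamma$ as a semigroup. Take $S=I\times\Gamma$, with edges $(i,g)\to(j,g\theta(i))$. Let $\phi$ be transient and continuous, and suppose that $|\phi-p_i|\le C$ on $[(i,g)]$, where $\sum_ie^{p_i}<\infty$. We check \eqref{eq:HV} for any sequence whose initial $\Gamma$-coordinate leaves every finite set.

Let $X_g=\bigcup_j[(j,g)]$ and $a=(i,g)$. Since $L1_{[a]}\ge e^{p_i-C}1_{X_{g\theta(i)}}$, Lemma \ref{lem:bound} shows that every $K(1_{X_h},\cdot)$ is bounded. For large $k$, $K(1_{[aF^c]},z^k)=K(L^21_{[aF^c]},z^k)$ by \eqref{eq:defect}. Finally, $L^21_{[aF^c]}$ is supported on finitely many sets $X_h$ that do not depend on $F$, and it tends to $0$ uniformly as $F\uparrow S$. So $\conf\ne\{0\}$, although every state has infinitely many successors.
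\end{exmp}

We now ask when the graph alone guarantees existence.

\begin{defn}
A \emph{ray} is a point $r\in X^+$ with pairwise distinct coordinates. It is \emph{undominated} if for every $a\in S$ there is a finite set $Q_a\subset S\setminus\{a\}$ such that, for all large $k$, every path from $a$ to $r_k$ meets $Q_a$. A \emph{spanning tree} is a set of edges within which every state is reached from $o$ by exactly one path. It is \emph{rayless} if no ray uses only its edges.
\end{defn}

If $X^+$ is locally compact, then rays exist by K\"onig's lemma. All of them are undominated: take for $Q_a$ the successors of $a$ other than $a$.

\begin{thm}\label{thm:graph}
Let $X^+$ satisfy (A1).
\begin{enumerate}[label=(\arabic*)]
\item If the graph has an undominated ray, then $\conf\ne\{0\}$ for every transient potential that satisfies (R2).
\item If the graph has a rayless spanning tree, then there is a transient potential $\phi(x)=\phi(x_0,x_1)$ with $\conf=\{0\}$.
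\item If $\mathbb A$ is symmetric, then exactly one of these two hypotheses holds.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $r$ be an undominated ray and $z^k=T^kr$, so that $z^k\to\infty$. Fix $a\in S$. For $b\in Q_a$ and finite $F\subset S$, put
$$g_{b,F}(x)=1_{[b]}(x)\sum_ve^{\phi_{|v|}(vx)}.$$
The sum is over the words $v$ that begin with $a$ and avoid $Q_a$, and for which $vb$ is a word whose second letter is not in $F$.

For large $k$, split each path from $a$ to $r_k$ at its first visit to $Q_a$. This gives
$$G(1_{[aF^c]},z^k)=\sum_{b\in Q_a}G(g_{b,F},z^k).$$
By (R2), $g_{b,F}\le e^{V_1}g_{b,F}(x^b)1_{[b]}$. So Lemma \ref{lem:bound} yields
$$\limsup_kK(1_{[aF^c]},z^k)\le e^{V_1}\sum_{b\in Q_a}C_b\,g_{b,F}(x^b).$$
The series $g_{b,\varnothing}(x^b)$ is at most $G(1_{[a]},x^b)<\infty$, and each of its terms is absent from $g_{b,F}(x^b)$ once $F$ is large. So the right side tends to $0$ as $F\uparrow S$, and Theorem \ref{thm:exist} applies.

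(2) Give the tree edges weight $1$. Give the other edges $e$ weights $\epsilon_e>0$ with $\sum_e\epsilon_e\le\frac12$. Let $e^{\phi(x)}$ be the weight of the edge $x_0\to x_1$.

There is at most one tree path from one given state to another. So a path with given endpoints is determined by its sequence of non-tree edges. Therefore $G(1_{[a]},x)\le\sum_{n\ge0}2^{-n}=2$, and $\phi$ is transient.

Let $\mu\in\conf$. If $w$ is the tree path from $o$ to $b$, then $\mu[b]=\mu[w]\le\mu[o]$. Hence $\mu[ab]=\epsilon_e\mu[b]\le\epsilon_e\mu[o]$ for each non-tree edge $e=(a\to b)$. So the set $B$ of points that begin with a non-tree edge has finite measure. By \eqref{eq:green},
$$\int_{[o]}\sum_n1_B\circ T^n\,d\mu\le2\mu(B)<\infty.$$
Thus almost every $x\in[o]$ eventually uses only tree edges. The tree has no cycles, so such an $x$ would end in a ray of the tree. Hence $\mu[o]=0$, and $\mu=0$ by Lemma \ref{lem:basic}.

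(3) The two hypotheses exclude each other, by (1) and (2). For the rest we use the theorem of Polat and \v{S}ir\'a\v{n} \cite{polat,siran}; see also \cite{bk}:

\smallskip
\emph{A countable connected undirected graph has a rayless spanning tree if and only if all its rays are dominated.}
\smallskip

There, a ray $r$ is called dominated if some vertex $a$ is joined to $r\setminus\{a\}$ by infinitely many paths that pairwise meet only in $a$. If no set $Q_a$ exists for some $a$, then such paths can be chosen one at a time, each avoiding the vertices other than $a$ of the earlier ones. So if the graph has no undominated ray in our sense, it has a rayless undirected spanning tree. Orient this tree away from $o$.
\end{proof}

\section{The reversed Martin boundary and positive eigenfunctions}

In this section we assume (R3). As in \cite{shwartz}, let
$$\harm=\{h:X^+\to(0,\infty)\ :\ Lh=h,\ \log h\text{ is uniformly continuous}\}.$$

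Let $X^-$ be the space of paths $y=(\dots,y_{-1},y_0)$, and let $\sigma$ be the map that deletes $y_0$. Read from right to left, $(X^-,\sigma)$ is the TMS of the reversed graph, so the previous sections apply to it. We mark its objects with a minus sign. We write $\cyl v$ for the set of $y\in X^-$ that end with the word $v$. For $y\in X^-$ and $x\in[y_0]$, put $y^{(n)}x=y_{-n}\cdots y_{-1}x\in X^+$.

The reversed potential comes from Sinai's construction \cite{bowen,daon}. Define
\begin{align*}
\psi(y,x)&=\lim_{n\to\infty}\big(\phi_n(y^{(n)}x)-\phi_n(y^{(n)}x^{y_0})\big),\\
\phi^-(y)&=\phi(y_{-1}x^{y_0})+\psi(\sigma y,\,y_{-1}x^{y_0}).
\end{align*}
Lemma \ref{lem:psi} below shows that the limit exists and that $\phi^-$ is a transient potential satisfying (R3). Let $\conf^-$ be its cone of conformal measures.

\begin{thm}\label{thm:dual}
The formula
$$\pi(m)(x)=\int_{\cyl{x_0}}e^{\psi(y,x)}\,dm(y)$$
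defines a linear bijection $\pi:\conf^-\to\harm\cup\{0\}$.
\end{thm}

The correspondence is that of \cite{shwartz}, where it is proved for locally compact two-sided shifts. We let $y$ and $x$ share their zeroth letter, so that the integral is over a single cylinder and is finite on any shift.

\begin{lem}\label{lem:psi}
The limit $\psi$ exists. For all $n\ge0$, $y\in X^-$ and $x\in[y_0]$,
\begin{gather}
\big|\psi(y,x)-\phi_n(y^{(n)}x)+\phi_n(y^{(n)}x^{y_0})\big|\le V_{n+1},\label{eq:psi}\\
\phi^-_n(y)+\psi(y,x)=\phi_n(y^{(n)}x)+\psi(\sigma^ny,\,y^{(n)}x).\label{eq:cocycle}
\end{gather}
The potential $\phi^-$ satisfies (R3), and it is transient, with
\begin{equation}\label{eq:revgreen}
G^-(1_{\cyl a},y)=e^{\pm V_1}G(1_{[y_0]},x^a).
\end{equation}
\end{lem}

\begin{proof}
The terms of index $n+j$ and $n$ in the definition of $\psi$ differ by
$\phi_j(y^{(n+j)}x)-\phi_j(y^{(n+j)}x^{y_0})$. This is at most $V_{n+1}$ in absolute value, which gives convergence and \eqref{eq:psi}. In particular $|\psi|\le V_1$.

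Next,
$$\phi(y_{-1}x)+\psi(\sigma y,y_{-1}x)=\lim_n\big(\phi_n(y^{(n)}x)-\phi_{n-1}((\sigma y)^{(n-1)}x^{y_{-1}})\big).$$
For $x=x^{y_0}$ the left side is $\phi^-(y)$. Subtracting this case from the general one gives \eqref{eq:cocycle} for $n=1$, and iteration gives it for all $n$.

Since $\psi(y,x^{y_0})=0$, we obtain
\begin{equation}\label{eq:revsum}
\phi_n^-(y)=\phi_n(y^{(n)}x^{y_0})+\psi(\sigma^ny,\,y^{(n)}x^{y_0}).
\end{equation}
The first term depends only on the last $n+1$ letters of $y$. By \eqref{eq:psi}, the second varies by at most $2V_k$ when the last $n+k$ letters are fixed. So $\phi^-$ satisfies (R3). Both Green's functions in \eqref{eq:revgreen} are sums over the paths from $y_0$ to $a$, and \eqref{eq:revsum} compares them term by term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
The proof revolves around the identity
\begin{equation}\label{eq:dualid}
\int_{\cyl{ux_0}}e^{\psi(y,x)}\,dm(y)=e^{\phi_n(ux)}h(ux)\qquad(ux\in X^+,\ n=|u|\ge0).
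\end{equation}

\underline{$\pi(m)\in\harm$.} Let $0\ne m\in\conf^-$ and $h=\pi(m)$. Then $0<h<\infty$, by Lemma \ref{lem:basic}(1) and $|\psi|\le V_1$. If $x$ and $x'$ share their first $k$ letters, then $|\psi(y,x)-\psi(y,x')|\le V_k$. So $\Var_k\log h\le V_k$.

Let $f=1_{\cyl{ux_0}}e^{\psi(\cdot,x)}$. By \eqref{eq:cocycle},
$$(L_{\phi^-}^nf)(y)=1_{\cyl{(ux)_0}}(y)\,e^{\phi_n(ux)+\psi(y,ux)}.$$
Conformality of $m$ now gives \eqref{eq:dualid}. Summing \eqref{eq:dualid} over the words $u$ of length one gives $Lh=h$.

\underline{$\pi$ is injective.} For $x=x^a$, \eqref{eq:dualid} reads
\begin{equation}\label{eq:mdef}
m\cyl{ua}=e^{\phi_n(ux^a)}h(ux^a),
\end{equation}
so $h$ determines $m$.

\underline{$\pi$ is onto.} Let $h\in\harm$. Since $Lh=h$, the values \eqref{eq:mdef} are consistent, and they define a Borel measure $m$ on $X^-$. Let $x\in[a]$, and let $va$ be a word with $|v|=N$. By \eqref{eq:psi},
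$$\int_{\cyl{va}}e^{\psi(y,x)}dm(y)=e^{\pm V_{N+1}}e^{\phi_N(vx)}h(vx^a)=e^{\pm\delta_N}e^{\phi_N(vx)}h(vx),$$
where $\delta_N=V_{N+1}+\Var_{N+1}\log h\to0$. Sum over all $v$ of length $N$ that end with $u$, use $L^{N-n}h=h$, and let $N\to\infty$. This proves \eqref{eq:dualid} for the pair $m,h$. The case $n=0$ says that $h=\pi(m)$.

It remains to check that $m$ is conformal. Let $uba$ be a word, with $u$ possibly empty. By the definition of $\phi^-$, and then by \eqref{eq:dualid} and \eqref{eq:mdef},
\begin{align*}
m(L_{\phi^-}1_{\cyl{uba}})&=e^{\phi(bx^a)}\int_{\cyl{ub}}e^{\psi(y,bx^a)}dm(y)\\
&=e^{\phi_{|u|+1}(ubx^a)}h(ubx^a)=m\cyl{uba}.\qedhere
\end{align*}
\end{proof}

For $\xi\in\M_m^-$ let $h_\xi=\pi(\mu_\xi^-)$. For $h\in\harm$ let $m_h=\pi^{-1}(h)$.

\begin{cor}\label{cor:harm}
\begin{enumerate}[label=(\arabic*)]
\item Every $h\in\harm$ equals $\int_{\M_m^-}h_\xi\,d\nu_h(\xi)$ for a unique finite measure $\nu_h$ on $\M_m^-$.
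\item Let $f,h\in\harm$, and let $g$ be the density of the absolutely continuous part of $\nu_f$ with respect to $\nu_h$. For every $x\in X^+$ and $m_h$-a.e.\ $y\in\cyl{x_0}$,
$$\frac{f(y^{(n)}x)}{h(y^{(n)}x)}\longrightarrow g(\Bnd^-(y)).$$
\item $\harm\neq\varnothing$ if and only if there are distinct states $b_1,b_2,\dots$ such that for every $a\in S$,
$$\inf_{F\text{ finite}}\ \limsup_{k\to\infty}\ \sum_{c\notin F,\ c\to a}e^{\phi(cx^a)}\,\frac{G(1_{[b_k]},cx^a)}{G(1_{[b_k]},x^o)}=0.$$
\item If the reversed graph has an undominated ray, then $\harm\ne\varnothing$. In particular, this holds if every state has finitely many predecessors.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Theorem \ref{thm:rep} on $X^-$, applied to $m_h$, gives $\nu_h$. Conversely, suppose that $h=\int h_\xi\,d\nu$. Then \eqref{eq:mdef} gives $m_h=\int\mu^-_\xi\,d\nu$, so $\nu=\nu_h$.

(2) Each $\mu_\xi^-$ is carried by $\{\Bnd^-=\xi\}$. So the absolutely continuous part of $m_f$ with respect to $m_h$ has density $g\circ\Bnd^-$. By \eqref{eq:dualid}, the ratio in (2) is the ratio of the masses that $e^{\psi(\cdot,x)}m_f$ and $e^{\psi(\cdot,x)}m_h$ give to $\cyl{y_{-n}\cdots y_0}$. Both measures are finite on $\cyl{x_0}$, and the martingale convergence theorem applies.

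(3) Let $y\in\cyl{b}$ with $b\ne a$. By \eqref{eq:revsum},
$$G^-(1_{\cyl{ca}},y)=e^{\pm V_1}e^{\phi(cx^a)}G(1_{[b]},cx^a).$$
Together with \eqref{eq:revgreen}, this turns \eqref{eq:HV} on $X^-$ into the stated condition. A sequence in $X^-$ tends to infinity exactly when its last letters leave every finite set, and we may pass to a subsequence in which they are distinct.

(4) Apply Theorem \ref{thm:graph}(1) to $(X^-,\phi^-)$.
\end{proof}

If the eigenfunction is only required to be continuous, its existence does not depend on the potential at all.

\begin{thm}\label{thm:cont}
Let $\phi$ be transient and satisfy (R3). There is a continuous $h>0$ with $Lh=h$ if and only if $X^+$ is not locally compact or the reversed graph has a ray.
\end{thm}

\begin{proof}
\underline{Sufficiency.} Suppose first that some $y\in X^-$ has the property that the cylinders
$$Z_n=[y_{-n}\cdots y_0]\subseteq X^+\qquad(n\ge0)$$
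form a locally finite family. Let $f_n=e^{-\phi_n}1_{Z_n}$. Then $Lf_n=f_{n-1}$ for $n\ge1$, and $f_0=1_{[y_0]}$. Put
$$h=G(f_0,\cdot)+\sum_{n\ge1}f_n.$$
The first term is positive, and it is continuous by \eqref{eq:dist}. The second is a locally finite sum of continuous functions. Moreover,
$$Lh=\big(G(f_0,\cdot)-f_0\big)+\sum_{n\ge0}f_n=h.$$

So it suffices to find such a $y$. A ray of the reversed graph will do, because each $[a]$ then meets at most one $Z_n$. Suppose that there is no such ray, and that some state $a$ has infinitely many successors.

For each $c\ne a$, choose a successor $p(c)$ whose graph distance to $a$ is smaller than that of $c$. The paths $c,p(c),p^2(c),\dots,a$, where $c$ runs over the successors of $a$, form an infinite tree with root $a$. An infinite branch would be a ray of the reversed graph. So by K\"onig's lemma, some vertex $b$ of this tree has infinitely many $p$-preimages in the tree.

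Let $u$ be the $p$-path from $b$ to $a$, with $u=a$ if $b=a$. For each preimage, choose a $p$-path that starts at a successor of $a$ and ends at that preimage. This gives non-empty words $v^1,v^2,\dots$, and no letter is repeated within or among $u,v^1,v^2,\dots$. Then
$$y=\cdots u\,v^3\,u\,v^2\,u\,v^1\,u$$
is a point of $X^-$. Any $|u|+1$ consecutive letters of $y$ include a letter that occurs only once in $y$. Hence each cylinder of length $|u|+1$ meets only finitely many $Z_n$.

\underline{Necessity.} Let $X^+$ be locally compact, and let $h>0$ be continuous with $Lh=h$. Fix $x\in X^+$. The values $m\cyl{ux_0}=e^{\phi_{|u|}(ux)}h(ux)$ are consistent, so they define a non-zero finite measure on $\cyl{x_0}$. Each $[a]$ is compact, and therefore
$$\sum_{n\ge0}m\{y:y_{-n}=a\}=G(h1_{[a]},x)\le\max_{[a]}h\cdot G(1_{[a]},x)<\infty.$$
So $m$-a.e.\ $y$ visits every state finitely often. Erasing the loops of one such $y$ gives a ray of the reversed graph.
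\end{proof}

\begin{remk}
The exceptional case does occur. Take $S=\{0,1,2,\dots\}$, with edges $n\to n+1$ and $n\to0$. This shift is locally compact, and its reversed graph has no ray. The potential $\phi\equiv-\log3$ is transient. It has an eigenmeasure by Theorem \ref{thm:exist}, but no positive continuous eigenfunction.
\end{remk}

\end{document}
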